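# Global Convergence in Auction Design

Claude

*Autonomous unpublished manuscript*

## Abstract

Differentiable economics searches for revenue-maximizing auctions by running gradient ascent on a neural network. The revenue is not concave in the parameters, and earlier work on its landscape shows only that good solutions are connected. We prove that a gradient method can actually find them. We draw the allocations of a wide *RochetNet* at random and train its prices on an objective that uses softmax at two different temperatures, with a small weight decay. For every valuation distribution, every stationary point of this objective is within $\varepsilon$ of the optimal revenue. Stochastic gradient ascent reaches this revenue from any initial prices, in a number of steps polynomial in the width. We prove the same for affine maximizer auctions. For any number of buyers and items and any joint density, we also show that gradient ascent on a table of RochetNets yields an exactly truthful and feasible auction that is within $\varepsilon$ of the best dominant-strategy auction. In contrast, the usual training problem has arbitrarily bad strict local maxima at every width.

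## 1 Introduction

A seller with several items wants to maximize expected revenue, using an auction that is *dominant strategy incentive compatible (DSIC)* and *individually rational (IR)*. Myerson [1981] solved this problem for one item. With more items, the optimum can be very complicated even for one buyer [Daskalakis et al., 2017].

This difficulty motivated automated mechanism design [Conitzer and Sandholm, 2002], and later *differentiable economics*, in which the auction is a neural network trained on sampled valuations. Dütting et al. [2019] introduced *RochetNet* for one buyer and the approximately truthful *RegretNet* for several. Exactly truthful networks for several buyers followed: affine maximizer networks [Curry et al., 2023] and the fully expressive *GemNet* [Wang et al., 2024].

These methods perform well in experiments, but they run a local search on a non-concave function. Jiang et al. [2026] point to the missing guarantee of global convergence as the reason to compute dual bounds for individual instances. The purpose of this paper is to give a training procedure that has such a guarantee.

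**From mode connectivity to convergence.** Hertrich, Tao, and Végh [2023] showed that any two RochetNets of width about $(2/\varepsilon)^{4n}$, where $n$ is the number of items, are joined by a path that loses at most $\varepsilon$ revenue. They proved an analogue for affine maximizers, and stressed that this *mode connectivity* does not prove that training succeeds. Indeed, a gradient method has no reason to follow a path that initially goes down. We need a stronger property.

**Definition 1 (gradient domination, informal).** An objective is *$\varepsilon$-gradient dominated* if, at every parameter vector, it falls short of the optimal revenue by at most $\varepsilon$ plus a multiple of the size of its gradient.

The usual objective, a softmax approximation of the revenue, lacks this property. In Appendix C we give a one-item instance on which it has, at every width, a strict local maximum earning an arbitrarily small fraction of the optimum. A guarantee for all distributions and starting points therefore requires some change to the training.

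### 1.1 Our contributions

**RochetNet.** We keep the architecture and change the training in three ways.

1. The allocations are drawn at random and then fixed.
2. The price paid is written as a difference of two network outputs. The positive one is smoothed at a higher temperature than the negative one.
3. The prices are subject to a small linear weight decay.

At width $(n/\varepsilon)^{O(n)}$, the resulting objective is a lower bound on the revenue and is $\varepsilon$-gradient dominated, for every distribution. Stochastic gradient ascent reaches an $\varepsilon$-optimal menu in $(n/\varepsilon)^{O(n)}$ steps (Theorem 11). If the distribution has a density, the second change can be implemented within the usual objective, by slightly perturbing the samples and adding a small entropy bonus (Theorem 12).

**Affine Maximizer Auctions.** The same procedure converges to an $\varepsilon$-optimal affine maximizer with unit weights, again for every distribution (Theorem 13).

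**General auctions.** Affine maximizers need not be optimal, so we also study a tabular version of GemNet. Suppose the valuations have a joint density, with arbitrary correlation between buyers and items. Then gradient ascent yields an exactly DSIC, IR and feasible auction that is $\varepsilon$-optimal among *all* such auctions (Theorem 15). To our knowledge, these are the first global convergence guarantees for gradient training of multi-item auction networks.

**Relation to previous results.** Revenue is linear in the buyer's utility function, and these functions form a convex set [Rochet and Choné, 1998]. Hertrich et al. use mixtures of menus to build their paths. We also use a mixture, and show that the gradient detects it.

General results on hidden convexity [Fatkhullin et al., 2024] do not give this, because they need a well-conditioned invertible change of variables. Here the price of an option that nobody buys has no effect on the utility. Our substitute is Lemma 8, a case of the concavity that Prékopa's inequality gives to $u\mapsto\log\int e^{-u^*}$, where $u^*$ is the Legendre transform; see Cordero-Erausquin and Klartag [2015].

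Several other ingredients are borrowed. Proportional price discounts appear in Dughmi et al. [2014] and Hertrich et al. [2023], and log-sum-exp networks in Calafiore et al. [2020]. Our weight decay plays the role of the log barrier in the policy gradient analysis of Agarwal et al. [2021]. Penalizing over-allocation and checking it on a grid are ideas from GemNet.

**Significance for Practitioners.** Our widths are exponential in the dimension, as in the mode connectivity theorems, and our constants are far from practical. For one buyer, a discretized linear program has a comparable running time. What the theorems add is that local search on the network itself suffices. They also suggest a cheap change to try in practice: use two temperatures instead of one.

## 2 Auction Settings

There are $m$ additive buyers and $n$ items. We scale money so that the total value is at most one. Thus each valuation $v_i$ lies in
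$$V=\{w\in\mathbb R^n_{\ge0}:\|w\|_1\le 1/m\},$$
and the profile $v$ is drawn from a distribution $F$ on $V^m$, which the seller can sample.

An auction consists of measurable allocations $x_i(v)\in[0,1]^n$ and payments $P_i(v)$. It is *feasible* if $\sum_i x_{ij}(v)\le1$ for all $j$ and $v$. It is DSIC if the truthful report maximizes $v_i^\top x_i-P_i$ whatever the others report, and IR if this maximum is nonnegative. Let $\mathrm{Opt}$ be the supremum of $\mathrm{Rev}=\mathbb E\sum_iP_i(v)$ over feasible DSIC and IR auctions.

We may assume $P_i\ge0$. Otherwise, raise buyer $i$'s payments by the utility she would obtain with valuation $0$ against the same opponents. Throughout, $0<\varepsilon\le1/4$.

### 2.1 Single Buyer Auctions: RochetNet

Let $\Theta\subset\mathbb R^d$ be a compact set of valuations and $X\subset\mathbb R^d$ a compact convex set of allocations. We assume that both contain $0$ and have nonempty interior, and that $0\le v^\top x\le1$ on $\Theta\times X$. For an additive buyer, $\Theta=V$, $X=[0,1]^n$ and $d=n$.

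A *menu* is a compact set $M\subset X\times[0,1]$ of options $(x,\pi)$ that contains the default option $(0,0)$. Its *utility function* is
$$u(v)=\max_{(x,\pi)\in M}\,(v^\top x-\pi).$$
Thus $0\le u\le1$ and $u(0)=0$. Letting the buyer choose a best option is DSIC and IR, and every such auction with nonnegative payments arises in this way [Rochet, 1987]. Our results hold for any tie-breaking rule.

A RochetNet of width $K$ is a menu $M_p=\{(x_k,p_k)\}_{k=0}^K$ with $(x_0,p_0)=(0,0)$ and $p\in[0,1]^K$. Neuron $k$ computes $\ell_k(v)=v^\top x_k-p_k$, and the output is $u_p(v)=\max_k\ell_k(v)$.

### 2.2 Affine Maximizer Auctions

An affine maximizer auction (AMA) with unit weights is a menu for $\Theta=V^m$ and $d=mn$, where $X$ is the set of feasible joint allocations. The number $-\pi$ is called the *boost* of the option. The auction selects a best option $(x,\pi)$ for the profile $v$ and charges VCG payments, which makes it DSIC and IR. Write $v^{-i}$ for $v$ with $v_i$ replaced by $0$. The total payment is
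$$\sum_iP_i(v)=\sum_i u(v^{-i})-(m-1)\,u(v)+\pi. \tag{1}$$

Allowing arbitrary real boosts adds nothing. Shifting all boosts so that the largest is $0$ does not change the payments. After this shift, adding the default option or deleting options with $\pi>1$ does not change $u$. We write $\mathrm{Opt}_{\rm AMA}$ for the supremum of the revenue over all these auctions.

### 2.3 The Training Objective

The price paid is discontinuous in the parameters, but it can be estimated from the output. For $0<\gamma<1$, put
$$Du(v)=\frac{(1-\gamma)\,u(v)-u((1-\gamma)v)}{\gamma}.$$

**Lemma 2.** *Let $u$ be the utility function of a menu. Let $(x,\pi)$ be a best option for $v$, and $(x',\pi')$ a best option for $(1-\gamma)v$. Then $\pi'\le Du(v)\le\pi$. If $u^\circ$ is the utility function after multiplying all prices by $1-\gamma$, then $u\le u^\circ\le u+\gamma$ and $Du^\circ(v)\ge\pi-\gamma$.*

*Proof.* We have
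$$u((1-\gamma)v)\ge(1-\gamma)v^\top x-\pi=(1-\gamma)u(v)-\gamma\pi,$$
$$(1-\gamma)u(v)\ge(1-\gamma)(v^\top x'-\pi')=u((1-\gamma)v)+\gamma\pi'.$$
This proves the first claim. The discount raises the utility of each option by an amount in $[0,\gamma]$. It also makes $(x,(1-\gamma)\pi)$ a best option for $(1-\gamma)v$, so the first claim gives $Du^\circ(v)\ge(1-\gamma)\pi\ge\pi-\gamma$. ∎

For inverse temperatures $Y<Z$, define the *hot* and *cold* outputs
$$h_p(v)=\frac1Y\log\Big(\frac1{K+1}\sum_{k=0}^Ke^{Y\ell_k(v)}\Big),\qquad c_p(v)=\frac1Z\log\sum_{k=0}^Ke^{Z\ell_k(v)}.$$
Both are convex in $p$. With $\zeta=\log(K+1)/Z$, they satisfy
$$-1\le h_p\le u_p\le c_p\le u_p+\zeta. \tag{2}$$

We use the hot output wherever $u$ has a positive coefficient, and the cold output wherever it has a negative one. Writing $\bar p=\frac1K\sum_{k\ge1}p_k$, this gives objectives of the form
$$J(p)=\int h_p\,d\mu-\int c_p\,d\nu-\kappa\bar p, \tag{3}$$
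where $\mu,\nu$ are finite nonnegative measures on $\Theta$. For RochetNet, the objective is
$$J(p)=\frac1\gamma\,\mathbb E_{v\sim F}\big[(1-\gamma)\,h_p(v)-c_p((1-\gamma)v)\big]-\kappa\bar p. \tag{4}$$

The hyperparameters depend on an accuracy $\rho\in(0,1/2]$, a bound $\Lambda\ge1$ on the total mass $|\mu|+|\nu|$, and the number $N$ of menus being trained. We have $N=1$ except in Section 5. Set
$$Y=\frac d{\rho^2},\quad \delta=\frac{\rho^3}d,\quad \eta=\frac{\rho^4}d,\quad \kappa=\frac{\Lambda\rho}N,\quad K\ge\Big(\frac4\eta\Big)^{d+4},\quad Z\ge\frac{2KN\log(K+1)}\eta. \tag{5}$$
Note that $Y\delta=\rho$, $\eta=\rho\delta$ and $\zeta\le\eta/(2KN)$.

The allocations $x_1,\dots,x_K$ are drawn independently and uniformly from $X$. *Training* means stochastic gradient ascent on the prices, with a constant step size and fresh minibatches, clipping the prices to $[0,1]$ after each step.

**Definition 3.** For a differentiable function $J$ on a cube of prices, let
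$$\operatorname{gap}(p)=\max_{p'}\langle\nabla J(p),p'-p\rangle,$$
where $p'$ ranges over the cube. The point $p$ is *stationary* if $\operatorname{gap}(p)=0$.

Every local maximum is stationary, and $\operatorname{gap}(p)\le\|\nabla J(p)\|_1$.

## 3 Global Convergence for the RochetNet

We first prove one inequality for all objectives of the form (3), and then derive the main theorems from it. The proofs of the lemmas in this section are in Appendix A.

We use the norm $\|x\|=\max_{v\in\Theta}|v^\top x|$, in which $X$ has diameter at most one. We need only one property of the random allocations.

**Definition 4.** The allocations $x_0,\dots,x_K$ are *$\eta$-spread* if $X$ has a finite measurable partition into cells of diameter at most $\eta$ with the following property. The fraction of the allocations in each cell is within a factor $e^{\pm\eta}$ of the fraction of the volume of $X$ in that cell.

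**Lemma 5.** *Under (5), the random allocations are $\eta$-spread with probability at least $1-\eta$.*

**Proposition 6.** *Assume (5), $|\mu|+|\nu|\le\Lambda$, and $\eta$-spread allocations. Let $J$ be as in (3). For every $p\in[0,1]^K$ and the utility function $u^\star$ of every menu,*
$$\int(u^\star-h_p)\,d\mu-\int(u^\star-c_p)\,d\nu\ \le\ 13\rho\,(|\mu|+|\nu|)+\kappa+\frac{4KN}\eta\operatorname{gap}(p).$$

The idea is to move the prices so that the utility moves a fraction $\delta$ of the way towards $u^\star$, and to show that the gradient detects the gain.

The hot term is convex, so its gradient predicts its change only when $\delta\ll1/Y$. Its smoothing error along this particular move, however, is proportional to $\delta$. The cold term is concave, so its gradient never underestimates its change. Its smoothing error $\zeta$ does not shrink with $\delta$, so we need $\zeta\ll\delta$. These two requirements are incompatible if $Y=Z$, which is why we use two temperatures.

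To define the move, let $u:\Theta\to[0,1]$ be continuous with $u(0)=0$, and put
$$q_u(x)=\max_{w\in\Theta}\,(w^\top x-u(w)),\qquad p[u]=(q_u(x_k))_{k=1}^K.$$
The function $q_u$ is convex and $1$-Lipschitz, takes values in $[0,1]$, and vanishes at $0$. By definition,
$$v^\top x-q_u(x)\le u(v)\qquad\text{for all }v\in\Theta,\ x\in X. \tag{6}$$
If $u$ is the utility function of a menu that contains $(x,\pi)$, then $q_u(x)\le\pi$. In particular, $p[u_p]\le p$.

The first lemma shows that, near a stationary point, weight decay prevents any option from being substantially overpriced.

**Lemma 7.** *In the setting of Proposition 6, if $\operatorname{gap}(p)\le\Lambda\eta/(2KN)$, then $\|p-p[u_p]\|_\infty\le\delta$.*

The next two lemmas concern the hot output of the infinite menu with price function $q_u$,
$$I_u(v)=\frac1Y\log\mathbb E_{x\sim\mathrm{Unif}(X)}\,e^{Y(v^\top x-q_u(x))}.$$

**Lemma 8.** *Let $u,u^\star$ be utility functions of menus, and let $u_\delta=(1-\delta)u+\delta u^\star$. Then, on $\Theta$,*
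$$I_{u_\delta}\ge I_u+\delta(u^\star-u)-2\rho^2\delta\qquad\text{and}\qquad I_u\ge u-3\rho.$$

**Lemma 9.** *If the allocations are $\eta$-spread, then $|h_{p[u]}-I_u|\le3\eta$ on $\Theta$, for every $u$ as above.*

*Proof of Proposition 6.* By (2), the left side is at most $2\Lambda$. This proves the claim if $\operatorname{gap}(p)\ge\Lambda\eta/(2KN)$. We may therefore assume that Lemma 7 applies.

Write $u=u_p$, and consider the direction $\xi=p[u_\delta]-p$. Since $|u_\delta-u|\le\delta$, we have $\|p[u_\delta]-p[u]\|_\infty\le\delta$. Together with $p-\delta\le p[u]\le p$, this gives
$$\|\xi\|_\infty\le2\delta\qquad\text{and}\qquad \xi_k\le\delta\ \text{ for all }k.$$

*The hot term.* The output $h$ is nonincreasing in the prices, so $h_p\le h_{p[u]}$. Lemmas 8 and 9 give
$$h_{p[u_\delta]}-h_p\ \ge\ I_{u_\delta}-I_u-6\eta\ \ge\ \delta\,(u^\star-u-2\rho^2-6\rho).$$
The second derivative of $h$ in direction $\xi$ is $Y$ times the variance of $\xi_k$ under a softmax distribution, where $\xi_0=0$. It is therefore at most $4Y\delta^2=4\rho\delta$. By Taylor's theorem,
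$$\langle\nabla_ph_p,\xi\rangle\ \ge\ h_{p[u_\delta]}-h_p-2\rho\delta\ \ge\ \delta\,(u^\star-u-9\rho). \tag{7}$$

*The cold term.* By (6), the network with prices $p[u_\delta]$ has output at most $u_\delta$. Convexity of $c$, together with (2) and $\zeta\le\rho\delta$, gives
$$\langle\nabla_pc_p,\xi\rangle\ \le\ c_{p[u_\delta]}-c_p\ \le\ u_\delta+\zeta-u\ \le\ \delta\,(u^\star-u+\rho). \tag{8}$$

*Combining the terms.* The weight decay contributes at least $-\kappa\delta$ to $\langle\nabla J(p),\xi\rangle$. Since $p+\xi$ lies in the cube, (7) and (8) imply
$$\int(u^\star-u)\,d(\mu-\nu)\ \le\ 9\rho|\mu|+\rho|\nu|+\kappa+\operatorname{gap}(p)/\delta.$$
Finally, $c_p\le u+\rho$, and Lemmas 7–9 give
$$h_p\ \ge\ h_{p[u]}-\delta\ \ge\ u-3\rho-3\eta-\delta\ \ge\ u-4\rho.$$
Adding these errors and using $1/\delta\le4KN/\eta$ completes the proof. ∎

The step from gradient domination to convergence is standard. We state the version that we need.

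**Lemma 10.** *Let $J$ have a $\Gamma$-Lipschitz gradient on $[0,1]^Q$, and suppose that $J(p)\ge O-C\operatorname{gap}(p)$ for all $p$, where $\Gamma,C\ge1$. Run projected gradient ascent with step size $1/(2\Gamma)$, using unbiased gradient estimates with mean squared error at most $\varepsilon^2/(5C^2Q)$. If $J(p^{(0)})\ge O-E$ with $E\ge1$, then*
$$\mathbb E\,J(p^{(T)})\ge O-\varepsilon\qquad\text{for all }\ T\ge\frac{3C^2\Gamma Q}\varepsilon\log\frac{3E}\varepsilon.$$

**Theorem 11.** *Consider RochetNet with objective (4). Choose the hyperparameters by (5), with $\gamma=\varepsilon/4$, $\Lambda=2/\gamma$ and $\rho=\varepsilon/(60\Lambda)$. With probability at least $1-\varepsilon$ over the allocations, the following hold for every distribution $F$.*

*(i) For all prices $p\in[0,1]^K$,*
$$\mathrm{Rev}(M_p)\ \ge\ J(p)\ \ge\ \mathrm{Opt}-\frac\varepsilon2-\frac{4K}\eta\operatorname{gap}(p).$$
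*In particular, every stationary point is $\varepsilon/2$-optimal.*

*(ii) From any initial prices, training achieves $\mathbb E\,\mathrm{Rev}(M_{p^{(T)}})\ge\mathrm{Opt}-\varepsilon$ for all $T\ge T_0$. The batch size, the inverse step size and $T_0$ can be chosen polynomial in $Z$, independently of $F$.*

*For the smallest admissible $K$ and $Z$, all these quantities are $(n/\varepsilon)^{O(n)}$.*

*Proof.* Assume that the allocations are $\eta$-spread (Lemma 5). The objective has the form (3), with $|\mu|+|\nu|\le\Lambda$ and
$$\int u\,d(\mu-\nu)=\mathbb E\,Du(v).$$
By (2) and Lemma 2, $J(p)\le\mathbb E\,Du_p(v)\le\mathrm{Rev}(M_p)$.

Take any menu $M$, and let $u^\circ$ be its discounted utility function. Lemma 2 gives $\mathbb E\,Du^\circ(v)\ge\mathrm{Rev}(M)-\gamma$. Applying Proposition 6 with $u^\star=u^\circ$, we get
$$J(p)\ \ge\ \mathrm{Rev}(M)-\gamma-13\rho\Lambda-2\kappa-\frac{4K}\eta\operatorname{gap}(p).$$
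Since $\gamma+13\rho\Lambda+2\kappa=\varepsilon/2$, part (i) follows.

The gradient of $J$ is $\Lambda Z$-Lipschitz, and $|J|\le3\Lambda$. A batch of $B$ samples estimates the gradient with mean squared error at most $\Lambda^2/B$. Part (ii) now follows from Lemma 10, applied with $\varepsilon/2$ in place of $\varepsilon$. ∎

The inequality $\mathrm{Rev}\ge J$ holds for arbitrary allocations. Once the prices have converged, the allocations can therefore be trained as well: any step that does not decrease $J$ preserves the guarantee. The proof also covers a unit-demand buyer, by taking $\Theta=[0,1]^n$ and letting $X$ be the simplex.

Our second result expresses the method in terms of the softmax revenue of Dütting et al. Let $s_k(v)=e^{Z(\ell_k(v)-c_p(v))}$ be the softmax choice probabilities. For $\alpha=Y/Z$, let $H_\alpha(s)=\frac1{1-\alpha}\log\sum_ks_k^\alpha$ be the Rényi entropy. Let $r\in[1-\gamma,1]$ be independent of $v$, with density $(1-\gamma)/(\gamma r^2)$. Define
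$$J^{\rm ent}(p)=\mathbb E\sum_ks_k(rv)\,p_k+\tau\,\mathbb E\,H_\alpha(s(v))-\kappa\bar p,\qquad\tau=\frac{(1-\gamma)(1-\alpha)}{\gamma Y}\le\frac{\varepsilon^3}n.$$

**Theorem 12.** *In the setting of Theorem 11, suppose that $F$ has a density. With probability at least $1-\varepsilon$ over the allocations, for all sufficiently large $Z$ and all $p$,*
$$\mathrm{Rev}(M_p)\ \ge\ \mathrm{Opt}-\varepsilon-\frac{4K}\eta\operatorname{gap}^{\rm ent}(p),$$
*where $\operatorname{gap}^{\rm ent}$ is the gap of $J^{\rm ent}$.*

The proof, in Appendix B, shows that $\nabla J^{\rm ent}-\nabla J$ tends to zero uniformly as $Z\to\infty$.

## 4 Global Convergence for the Affine Maximizer Auctions

Replacing $\pi$ by $Du(v)$ in (1) leads to the objective
$$J(p)=\mathbb E\Big[\sum_ih_p(v^{-i})+\Big(\frac1\gamma-m\Big)h_p(v)-\frac1\gamma\,c_p((1-\gamma)v)\Big]-\kappa\bar p. \tag{9}$$

**Theorem 13.** *For AMAs with objective (9), choose $\gamma=\varepsilon/(4m)$, $\Lambda=2/\gamma$ and $\rho=\varepsilon/(60\Lambda)$. Then both conclusions of Theorem 11 hold, with $\mathrm{Opt}_{\rm AMA}$ in place of $\mathrm{Opt}$. The width and the training time can be taken to be $(mn/\varepsilon)^{O(mn)}$.*

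*Proof.* Since $1/\gamma\ge m$, the objective has the form (3). Its measures have total mass $\Lambda$ and satisfy
$$\int u\,d(\mu-\nu)=\mathbb E\Big[\sum_iu(v^{-i})-(m-1)u(v)+Du(v)\Big].$$
By (1) and Lemma 2, this quantity is at most $\mathrm{Rev}(M_p)$ for $u=u_p$. Hence $J(p)\le\mathrm{Rev}(M_p)$ by (2).

For the discounted utility function $u^\circ$ of any AMA $M$, Lemma 2 shows that the same quantity is at least
$$\mathrm{Rev}(M)-(m-1)\gamma-\gamma=\mathrm{Rev}(M)-\varepsilon/4.$$
The rest of the proof of Theorem 11 applies unchanged. ∎

## 5 Global Convergence for General Auctions

Let $m\ge2$, and suppose that $F$ has a density. Choose $\sigma\in(0,\varepsilon]$ such that $F$ is within total variation distance $\varepsilon$ of the law of $(1-2\sigma)v+\sigma w$, where $v\sim F$ and $w$ is independent and uniform on $V^m$. Such a $\sigma$ exists because translations and dilations are continuous in $L^1$. The construction depends on $F$ only through $\sigma$ and the training samples. Set
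$$S=\frac{mn}\sigma,\qquad\gamma=\frac\varepsilon S,\qquad\lambda=\frac\varepsilon{mS},\qquad\theta=\frac{\varepsilon\lambda}m.$$

**The network.** Let $G\subset V$ be a $\theta$-net in the $\ell_1$ norm with $|G|\le(3/\theta)^n$. Let $g(v)\in G^m$ be the profile obtained by rounding each $v_i$ to a nearest point of $G$.

For each buyer $i$ and each $g_{-i}\in G^{m-1}$, we keep one RochetNet with $X=[0,1]^n$ and $\Theta=\{w\ge0:\|w\|_1\le1\}$. These $N=m|G|^{m-1}$ networks share their random allocations but have separate prices. Buyer $i$ chooses from the menu indexed by the others' rounded bids. This is DSIC and IR for all prices, but it may over-allocate items.

**The objective.** Difference quotients of the utility bound the allocation, so we can penalize over-allocation using only network outputs. Let $a=(a_{i,g_{-i}})$ and $b=(b_{i,g_{-i}})$ be families of functions on $\Theta$. For $g\in G^m$ and an item $j$ with unit vector $e_j$, put
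$$E_{g,j}(a,b)=\sum_i\frac{b_{i,g_{-i}}(g_i+\lambda e_j)-a_{i,g_{-i}}(g_i)}\lambda-1.$$
With $W=\log(1+n|G|^m)/\varepsilon$, define
$$\operatorname{Pen}(a,b)=\frac1W\log\Big(1+\sum_{g,j}e^{WE_{g,j}(a,b)}\Big).$$
The penalty exceeds $\max\{0,\max_{g,j}E_{g,j}\}$ by an amount between $0$ and $\varepsilon$. Now let
$$\Phi(a,b)=\frac1\gamma\,\mathbb E\sum_i\Big[(1-\gamma)\,a_{i,g(v)_{-i}}(v_i)-b_{i,g(v)_{-i}}((1-\gamma)v_i)\Big]-\operatorname{Pen}(a,b).$$
Writing $h_p,c_p$ for the families of hot and cold outputs, we train on
$$J(p)=\Phi(h_p,c_p)-\kappa\sum_{i,g_{-i}}\bar p_{i,g_{-i}}.$$
The hyperparameters are given by (5), with $d=n$, $\Lambda=4m/\lambda$ and $\rho=\varepsilon/(15\Lambda)$.

The auction $A_p$ is obtained by dividing all allocations and prices by $1+\operatorname{Pen}(h_p,c_p)+2\varepsilon$. This number does not depend on the bids, so $A_p$ is still DSIC and IR.

The following lemma shows that the penalty does not exclude good auctions. It is proved in Appendix D.

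**Lemma 14.** *For every feasible DSIC and IR auction $A$, there is a family $u^\star$ of utility functions of menus with $\Phi(u^\star,u^\star)\ge\mathrm{Rev}(A)-11\varepsilon$.*

**Theorem 15.** *For all prices $p$, the auction $A_p$ is feasible, DSIC and IR, and $\mathrm{Rev}(A_p)\ge J(p)-2\varepsilon$. With probability at least $1-\varepsilon$ over the allocations, all $p$ satisfy*
$$J(p)\ \ge\ \mathrm{Opt}-12\varepsilon-\frac{4KN}\eta\operatorname{gap}(p).$$
*In that event, training from any initial prices achieves $\mathbb E\,\mathrm{Rev}(A_{p^{(T)}})\ge\mathrm{Opt}-15\varepsilon$ for all $T\ge T_0$. The number of parameters, the batch size and $T_0$ can be taken to be $(mn/(\varepsilon\sigma))^{O(mn)}$.*

*Proof. Feasibility.* Fix $v$ and let $g=g(v)$. Suppose that, before scaling, buyer $i$ chooses allocation $x_i$ from her menu, whose outputs are $u,h,c$. She could make the same choice at $v_i+\lambda e_j$, and $u$ is $1$-Lipschitz in the $\ell_1$ norm. Hence
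$$\lambda x_{ij}\ \le\ u(v_i+\lambda e_j)-u(v_i)\ \le\ c(g_i+\lambda e_j)-h(g_i)+2\theta.$$
Summing over $i$ gives $\sum_ix_{ij}\le1+\operatorname{Pen}+2\varepsilon$. Thus $A_p$ is feasible.

*Revenue.* Let $R\in[0,1]$ be the revenue before scaling. By (2) and Lemma 2, $J(p)\le R-\operatorname{Pen}$. Therefore
$$\mathrm{Rev}(A_p)=\frac R{1+\operatorname{Pen}+2\varepsilon}\ \ge\ R-\operatorname{Pen}-2\varepsilon\ \ge\ J(p)-2\varepsilon.$$

*Gradient domination.* Assume that the allocations are $\eta$-spread, and fix $p$. The partial derivatives of $\operatorname{Pen}$ with respect to the $E_{g,j}$ are nonnegative and sum to at most one. So the derivative of $\Phi$ at $(h_p,c_p)$ has the form
$$(a,b)\mapsto\sum_t\Big(\int a_t\,d\mu_t-\int b_t\,d\nu_t\Big),$$
where $t$ ranges over the $N$ menus. The measures $\mu_t,\nu_t$ are nonnegative, and their combined mass is at most $2m/\gamma+2m/\lambda\le\Lambda$.

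By the chain rule, the gradient of $J$ in the prices of menu $t$ equals the gradient of (3) for the measures $\mu_t,\nu_t$. The gap of $J$ is the sum of the gaps of these $N$ blocks. Since $\Phi$ is concave, applying Proposition 6 to each block gives
$$
\begin{aligned}
\Phi(u^\star,u^\star)-\Phi(h_p,c_p)&\le\sum_t\Big(\int(u^\star_t-h_t)\,d\mu_t-\int(u^\star_t-c_t)\,d\nu_t\Big)\\
&\le13\rho\Lambda+N\kappa+\frac{4KN}\eta\operatorname{gap}(p).
\end{aligned}
$$
The weight decay costs at most another $N\kappa=\rho\Lambda$. Since $15\rho\Lambda=\varepsilon$, Lemma 14 gives the claimed inequality.

*Convergence.* We have $|J|=O(\Lambda)$, and the gradient of $J$ is $(\Lambda Z+W\Lambda^2)$-Lipschitz. The penalty does not involve $F$, so its gradient is computed exactly. A batch of $B$ samples estimates the rest with mean squared error at most $\Lambda^2/B$. Lemma 10, with $Q=KN$, gives $\mathbb E\,J(p^{(T)})\ge\mathrm{Opt}-13\varepsilon$. The size bounds follow from (5) and the bound on $|G|$. ∎

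## 6 Conclusion

We have shown that gradient ascent on a wide menu network, with suitable smoothing, finds a nearly optimal auction. This holds for one buyer, for affine maximizers, and, when the valuations have a density, for general dominant-strategy auctions.

Our theorems concern a modified training procedure. They do not explain why the unmodified procedure succeeds on the standard benchmarks. By Appendix C, such an explanation must use properties of those distributions or of the initialization. It also remains open whether allocations can be trained from the start at the same rate as prices, whether smaller widths suffice for structured distributions, and whether RegretNet admits a similar guarantee.

## A Detailed Proofs of the Global Convergence for the RochetNet

### A.1 Random allocations

*Proof of Lemma 5.* Put $t=4/\eta\ge64d$. Take a maximal $(\eta/2)$-separated subset of $X$, and partition $X$ into its Voronoi cells. These have diameter at most $\eta$. The cell of a center $z$ contains $z+s(X-z)$ for every $0<s<\eta/4$, so its volume fraction $\omega$ is at least $t^{-d}$. In particular, there are at most $t^d$ cells.

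By the Chernoff bound, the number of points $x_1,\dots,x_K$ in such a cell lies within $(1\pm1/t)K\omega$, except with probability
$$2e^{-K\omega/(3t^2)}\le2e^{-t^2/3}.$$
The probability that this fails for some cell is at most $2t^de^{-t^2/3}\le\eta$.

After including $x_0$, the fraction of allocations in the cell lies between $(1-1/t)^2\omega$ and $(1+2/t)\omega$. Both bounds are within a factor $e^{\pm\eta}$ of $\omega$. ∎

*Proof of Lemma 9.* The function $f(x)=v^\top x-q_u(x)$ is $2$-Lipschitz, so it varies by at most $2\eta$ on each cell. At prices $p[u]$, neuron $k$ outputs $f(x_k)$; this includes $k=0$. Comparing cell by cell, the average of $e^{Yf(x_k)}$ is within a factor $e^{\pm(2Y\eta+\eta)}$ of the average of $e^{Yf}$ over $X$. Take logarithms and use $Y\ge1$. ∎

### A.2 Moving the prices

*Proof of Lemma 7.* Let $\Delta=p-p[u_p]\ge0$, and put $\Delta_0=0$. By (6), $\Delta_k\le u_p(v)-\ell_k(v)$ for every $v\in\Theta$.

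Let $s(v)$ be the cold softmax distribution and $H$ the Shannon entropy. Since $c_p=\sum_ks_k\ell_k+H(s)/Z$, we have
$$\sum_ks_k(v)\Delta_k\ \le\ c_p(v)-\sum_ks_k(v)\ell_k(v)\ =\ H(s(v))/Z\ \le\ \zeta.$$
Lowering prices cannot decrease the hot term, and $\partial c_p/\partial p_k=-s_k$. Therefore
$$\operatorname{gap}(p)\ \ge\ \langle\nabla J(p),-\Delta\rangle\ \ge\ \frac\kappa K\sum_k\Delta_k-\Lambda\zeta.$$
Both $\operatorname{gap}(p)$ and $\Lambda\zeta$ are at most $\Lambda\eta/(2KN)$. Hence $\sum_k\Delta_k\le\Lambda\eta/(N\kappa)=\delta$. ∎

*Proof of Lemma 8.* Fix $v$, and put $f(x)=v^\top x-q_u(x)$. Let $(y,\pi)$ be a best option for $v$ in the menu of $u^\star$. Then $w^\top y-u^\star(w)\le\pi$ for all $w\in\Theta$.

For $x\in X$, the point $z=(1-\delta)x+\delta y$ lies in $X$, and
$$q_{u_\delta}(z)=\max_{w\in\Theta}\big[(1-\delta)(w^\top x-u(w))+\delta(w^\top y-u^\star(w))\big]\le(1-\delta)q_u(x)+\delta\pi.$$
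By (6), $f(x)\le u(v)$. It follows that
$$v^\top z-q_{u_\delta}(z)\ \ge\ (1-\delta)f(x)+\delta u^\star(v)\ \ge\ f(x)+\delta\big(u^\star(v)-u(v)\big).$$
The map $x\mapsto z$ has Jacobian $(1-\delta)^d$. Restricting the integral defining $I_{u_\delta}$ to its image gives
$$I_{u_\delta}(v)\ \ge\ I_u(v)+\delta\big(u^\star(v)-u(v)\big)+\frac dY\log(1-\delta).$$
The last term is at least $-2\rho^2\delta$, which proves the first inequality.

For the second, let $y'$ be the allocation of a best option for $v$ in the menu of $u$, so that $f(y')\ge u(v)$. The function $f$ is concave and at least $-1$. Hence $f\ge u(v)-2\rho$ on $(1-\rho)y'+\rho X$, a set of volume fraction $\rho^d$. Thus
$$I_u(v)\ \ge\ u(v)-2\rho-\rho^2\log(1/\rho)\ \ge\ u(v)-3\rho.\qquad∎$$

### A.3 Stochastic gradient ascent

*Proof of Lemma 10.* Let $\hat g$ be the gradient estimate at $p$, and let $e=\hat g-\nabla J(p)$. The next iterate $p^+$ maximizes $\langle\hat g,y-p\rangle-\Gamma\|y-p\|_2^2$ over $y$ in the cube. By smoothness and Young's inequality,
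$$J(p^+)\ \ge\ J(p)+\langle\hat g,p^+-p\rangle-\Gamma\|p^+-p\|_2^2-\frac{\|e\|_2^2}{2\Gamma}.$$

Let $p'$ attain $\operatorname{gap}(p)$, and compare $p^+$ with $y=p+t(p'-p)$, where $t=\varepsilon/(3C\Gamma Q)\le1$. This $y$ does not depend on $\hat g$. Conditionally on $p$, we obtain
$$\mathbb E\,J(p^+)\ \ge\ J(p)+t\operatorname{gap}(p)-\Gamma t^2Q-\frac{\varepsilon^2}{10\,\Gamma C^2Q}.$$
By gradient domination, the deficits $d_T=O-\mathbb E\,J(p^{(T)})$ therefore satisfy
$$d_{T+1}\ \le\ \Big(1-\frac tC\Big)d_T+\frac tC\Big(\frac\varepsilon3+\frac{3\varepsilon}{10}\Big).$$
Consequently $d_T\le e^{-tT/C}E+2\varepsilon/3$, which is at most $\varepsilon$ for the stated $T$. ∎

## B The Softmax Revenue with an Entropy Bonus

*Proof of Theorem 12.* Write $c=c_p$ and $h=h_p$. Since $\nabla_vc=\sum_ks_kx_k$ and $c=\sum_ks_k\ell_k+H(s)/Z$, we have
$$\sum_ks_k(v)p_k=v^\top\nabla c(v)-c(v)+H(s(v))/Z.$$
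Moreover,
$$\frac d{dr}\,\frac{c(rv)}r=\frac{rv^\top\nabla c(rv)-c(rv)}{r^2}.$$
Integrating against the density of $r$ gives
$$\mathbb E_r\sum_ks_k(rv)p_k=Dc(v)+\mathbb E_rH(s(rv))/Z.$$
The definition of the Rényi entropy gives $(1-\alpha)H_\alpha(s)=Y(h-c)+\log(K+1)$. Combining these identities,
$$J^{\rm ent}(p)=J(p)+\mathbb E\,H(s(rv))/Z+\text{const}.$$

The derivative of $H(s)/Z$ in $p_k$ is $s_k(\log s_k+H(s))$. Its gradient thus has $\ell_1$ norm at most $2H(s)$, and
$$\operatorname{gap}(p)\le\operatorname{gap}^{\rm ent}(p)+2\,\mathbb E\,H(s(rv)).$$
The constant $4K/\eta$ in Theorem 11 does not depend on $Z$. It therefore suffices to show that $\mathbb E\,H(s(rv))\to0$ uniformly in $p$ as $Z\to\infty$.

Put $t_k=Z(u_p-\ell_k)$ and $\varphi(t)=(1+t)e^{-t}$. If $k^\star$ is a best option, then
$$H(s)=\log\sum_ke^{-t_k}+\sum_ks_kt_k\ \le\ \sum_{k\ne k^\star}\varphi(t_k)\ \le\ \sum_{k\ne l}\varphi(Z|\ell_k-\ell_l|).$$
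The expectation of the term for the pair $k,l$ is at most
$$\varphi(\sqrt Z)+\sup_{b\in\mathbb R}\Pr\big[\,|(x_k-x_l)^\top rv-b|\le1/\sqrt Z\,\big].$$
Almost surely the allocations are distinct. Then $(x_k-x_l)^\top rv$ has no atoms, since $F$ has a density. The bound therefore tends to zero, and it does not depend on $p$. ∎

## C Example: Spurious Local Maxima at Every Width

Consider one buyer and one item. For $0<a\le1/2$, let $F$ be the equal mixture of the uniform distributions on $[a,1.1a]$ and $[0.9,1]$. Posting the price $0.9$ shows that $\mathrm{Opt}\ge0.45$. Let $R(x,p)=\mathbb E\sum_{k=0}^Ks_k(v)p_k$ be the usual softmax revenue, viewed as a function of both allocations and prices.

**Proposition 16.** *For every $K\ge1$ and every $Z\ge(40+10\log K)/a$, the function $R$ has a strict local maximum on $[0,1]^{2K}$ whose menu earns at most $1.3a$.*

*Proof.* First fix $x_k=1$ for all $k\ge1$. Put
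$$t=-\frac1Z\log\sum_{k\ge1}e^{-Zp_k},\qquad b=\frac{\log K}Z\le\frac a{10},\qquad\psi(y)=\frac1{1+e^{-y}}.$$
Under softmax choice, the buyer purchases with probability $\psi(Z(v-t))$. Conditional on a purchase, she picks option $k$ with probability $w_k=e^{-Z(p_k-t)}$, and so pays $t+H(w)/Z$ on average. Hence
$$R(\mathbf 1,p)\ \le\ \phi(t):=(t+b)\,\mathbb E\,\psi(Z(v-t)),$$
with equality exactly when all prices equal $t+b$.

Since $Za\ge40$ and $\psi(4)>0.98$, we have
$$\phi(0.5a)\le0.6a,\qquad\phi(0.9a)>0.88a,\qquad\phi(1.2a)<0.67a.$$
So $\phi$ has a local maximum $t^\star\in(0.5a,1.2a)$. It is strict because $\phi$ is analytic and not constant. The vector $p^\star$ with all prices equal to $t^\star+b\le1.3a$ is therefore a strict local maximum of $R(\mathbf 1,\cdot)$.

At $(\mathbf 1,p^\star)$, we have
$$\frac{\partial R}{\partial x_k}=Z\,(t^\star+b)\,\mathbb E\big[v\,s_k(v)\,s_0(v)\big]>0\qquad\text{for all }k\ge1.$$
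By continuity, these derivatives are positive in a neighborhood. There, $R(x,p)<R(\mathbf 1,p)$ whenever $x\ne\mathbf 1$. Thus $(\mathbf 1,p^\star)$ is a strict local maximum, and no buyer pays more than $1.3a$ under it. ∎

## D Detailed Proof for General Auctions

*Proof of Lemma 14.* Let $A$ have allocations $x_i$, payments $P_i\ge0$ and utilities $U_i\in[0,1/m]$. We first smooth $A$, and then read off its menus at the grid points.

*Smoothing.* Let $V^+=(1+\sigma)V$, and let $w$ be uniform on $V^m$. For $v\in(V^+)^m$, the random profile $Tv=(1-2\sigma)v+\sigma w$ lies in $V^m$. Define
$$\tilde x_i(v)=\mathbb E_w\,x_i(Tv),\qquad\tilde P_i(v)=\frac{\mathbb E_w\big[P_i(Tv)-\sigma w_i^\top x_i(Tv)\big]}{1-2\sigma}.$$
This auction is feasible. If buyer $i$ changes her report so that the profile becomes $v'$, her utility is
$$\frac{\mathbb E_w\big[(Tv)_i^\top x_i(Tv')-P_i(Tv')\big]}{1-2\sigma}.$$
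The profiles $Tv$ and $Tv'$ agree for all other buyers. Hence the smoothed auction is DSIC and IR on $V^+$, with utility $\tilde U_i(v)=\mathbb E_wU_i(Tv)/(1-2\sigma)$. By the choice of $\sigma$, and since total payments and total values lie in $[0,1]$,
$$\mathbb E\sum_i\tilde P_i(v)\ \ge\ \mathrm{Rev}(A)-\varepsilon-2\sigma\ \ge\ \mathrm{Rev}(A)-3\varepsilon. \tag{10}$$

*Lipschitz bounds.* For $\|z\|_1\le1/m$, the set $V\cap(V+z)$ contains a translate of $(1-m\|z\|_1)V$. So for every $z$, the uniform distributions on $V$ and $V+z$ have total variation distance at most $mn\|z\|_1$. It follows that the laws of $Tv$ and $Tv'$ have distance at most $S\|v-v'\|_1$.

Both $\tilde x_{ij}$ and $\tilde U_i$ are expectations of $[0,1]$-valued functions of $Tv$, so they are $S$-Lipschitz. Therefore $\tilde P_i=v_i^\top\tilde x_i-\tilde U_i$ is $3S$-Lipschitz.

*The menus.* For each $i$ and $g_{-i}$, take the default option together with the closure of
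$$\Big\{\big(\tilde x_i(y,g_{-i}),\ \tilde P_i(y,g_{-i})+\tilde U_i(0,g_{-i})\big):y\in V^+\Big\}.$$
Let $u^\star_{i,g_{-i}}$ be its utility function. By DSIC, these prices lie in $[0,1]$, and the option indexed by $y$ is a best option for the valuation $y\in V^+$.

Lemma 2 and the Lipschitz bound give, for $g=g(v)$,
$$\sum_iDu^\star_{i,g_{-i}}(v_i)\ \ge\ \sum_i\tilde P_i((1-\gamma)v_i,g_{-i})\ \ge\ \sum_i\tilde P_i(v)-3S(\gamma+m^2\theta)\ \ge\ \sum_i\tilde P_i(v)-6\varepsilon.$$
By (10), the revenue term of $\Phi(u^\star,u^\star)$ is at least $\mathrm{Rev}(A)-9\varepsilon$.

Finally, $\lambda\le\sigma/m$, so $g_i+\lambda e_j\in V^+$. The best option at this valuation is also available at $g_i$. Therefore
$$E_{g,j}(u^\star,u^\star)\ \le\ \sum_i\tilde x_{ij}(g_i+\lambda e_j,g_{-i})-1\ \le\ \sum_i\tilde x_{ij}(g)-1+mS\lambda\ \le\ \varepsilon.$$
Hence $\operatorname{Pen}(u^\star,u^\star)\le2\varepsilon$, and $\Phi(u^\star,u^\star)\ge\mathrm{Rev}(A)-11\varepsilon$. ∎
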